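\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathcal E_\mu^\Gamma}
\newcommand{\FC}{\mathcal FC_b^\infty}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathfrak G}
\newcommand{\nG}{\nabla^\Gamma}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title{On a characterization of the closability of intrinsic Dirichlet forms for interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Da Silva, Kondratiev and R\"ockner \cite{SKR} expressed the intrinsic pre-Dirichlet form $\EE$ of a Gibbs measure $\mu$ through one-particle forms and deduced a sufficient condition for its closability. We obtain conditions which are necessary and sufficient. For a radial pair potential $\phi$ in Ruelle's class, in every dimension and at every activity, $\EE$ is closable if and only if $e^{\phi}$ is integrable near almost every point where it is finite and $e^\phi-1$ is integrable at infinity. If the second condition fails, as it does for some smooth integrable potentials, the closable part of $\EE$ is zero. For many-body potentials of finite range on a complete manifold, in the absence of percolation, $\EE$ is closable if and only if all $n$-body forms are. Two anisotropic examples show that in general neither the one-particle forms nor the two-body form decide closability.
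\end{abstract}

\section{Introduction}

Let $\mu$ be a Gibbs measure on the configuration space $\Gamma$ over a Riemannian manifold $X$. Interacting Brownian particles with equilibrium state $\mu$ are constructed from the \emph{intrinsic} pre-Dirichlet form
\[
\EE(F,F)=\int_\Gamma\sum_{x\in\gamma}|\nG F(\gamma,x)|^2\,d\mu(\gamma),
\]
see \cite{O96}, \cite{AKR} and \cite{MR00}. The first step of the construction is to prove that this form is closable on $L^2(\mu)$.

In \cite[Theorem 5.1]{SKR} the form was given the \emph{extrinsic} representation
\[
\EE(F,F)=\int_\Gamma\int_X|\nabla_xF(\gamma\cup\{x\})|^2\rho_\gamma(x)\,dm(x)\,d\mu(\gamma),
\]
where $\rho_\gamma$ is the conditional intensity of $\mu$. It was deduced in \cite[Theorem 6.3]{SKR} that $\EE$ is closable if almost every $\rho_\gamma$ satisfies a condition of Hamza type. Ma and R\"ockner \cite{MR00} developed this lifting of closability from one-particle forms for general base spaces. A second method starts from the conditional measures in bounded regions, see \cite{O96}, \cite{O13} and \cite{DS}. A third uses integration by parts \cite{AKR}; its most recent version, due to S.~Osada \cite{SO}, needs only a locally integrable logarithmic derivative. For pair potentials these methods have given explicit conditions involving semicontinuity, local boundedness or weak differentiability, see also \cite{O98}, \cite[Example 6.5]{SKR} and \cite[Section 4]{KLR}. All these results are sufficient conditions. For a single particle on the line, on the other hand, Hamza's condition is also necessary (\cite{H}, \cite[Theorem 2.2]{AR}). We know of no comparable explicit criterion for an infinite interacting system.

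Our main result, Theorem \ref{main}, is such a criterion. Let $\phi$ be a radial pair potential on $\R^d$ which is bounded below and has $e^{-\phi}-1\in L^1$, and let $\mu$ be any Gibbs measure for $\phi$ which satisfies a Ruelle bound. Then \emph{$\EE$ is closable if and only if the following two conditions hold:}
\begin{itemize}
\item[(H)] for a.e.\ $v$ with $\phi(v)<\infty$, the function $e^\phi$ is integrable in a neighbourhood of $v$;
\item[(T)] $\int_{|v|>R}|e^{\phi(v)}-1|\,dv<\infty$ for some $R$.
\end{itemize}
These conditions are sufficient without any radial symmetry. In the radial case they are also equivalent to the hypothesis of \cite[Theorem 6.3]{SKR}, so we obtain the converse of that theorem. Condition (T) has no counterpart for finitely many particles. If it fails for a radial $\phi$, every element of $L^2(\mu)$ is a limit of cylinder functions whose energies tend to zero. This happens for some nonnegative, superstable, integrable $C^\infty$ potentials (Example \ref{smooth}).

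In the general framework of \cite{SKR} we prove a lifting theorem in which finitely many particles, chosen according to the configuration, move together (Theorem \ref{lift}). It yields a necessary and sufficient condition for arbitrary many-body potentials of finite range when $\mu$ does not percolate (Theorem \ref{range}).

One may ask whether closability of the one-particle forms is always necessary, and whether for pair potentials of finite range closability of the two-body form is always sufficient. Theorem \ref{aniso} answers both questions in the negative, in every dimension $d\ge2$ and at every activity. In particular, Theorem \ref{lift} is strictly stronger than lifting from one-particle forms. We do not obtain a characterization for anisotropic potentials of infinite range or with infinite clusters.

\section{Preliminaries and Framework}

Let $X$ be a connected, oriented, non-compact Riemannian manifold with volume element $m$, and let $\sigma=\rho\,m$ with $0<\rho\in L^1_{loc}(m)$. Let $\Gamma$ be the space of locally finite subsets of $X$. We write $\gamma(\Lambda)=|\gamma\cap\Lambda|$ and $\langle\varphi,\gamma\rangle=\sum_{x\in\gamma}\varphi(x)$.

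A \emph{potential} is a measurable function $\Phi$ on finite configurations with values in $\R\cup\{+\infty\}$ and $\Phi(\emptyset)=0$. For $x\notin\gamma$ put
\[
\rho_\gamma(x):=\rho(x)\exp\Big(-\sum_{\eta\subset\gamma,\ |\eta|<\infty}\Phi(\eta\cup\{x\})\Big)
\]
if the series converges absolutely, and $\rho_\gamma(x):=0$ otherwise. For $\bx=(x_1,\dots,x_n)$ put $\gamma\cup\bx:=\gamma\cup\{x_1,\dots,x_n\}$ and
\[
\rho^{(n)}_\gamma(\bx):=\prod_{i=1}^n\rho_{\gamma\cup\{x_1,\dots,x_{i-1}\}}(x_i).
\]
As in \cite{SKR}, $\mathcal G^1_{gc}(\sigma,\Phi)$ denotes the set of grand canonical Gibbs measures for which $\gamma(K)$ is integrable for every compact $K$. We use the Gibbs property only through the Nguyen--Zessin identity (\cite{NZ}, \cite[Proposition 5.2]{SKR}): for measurable $h\ge0$,
\begin{equation}\label{NZ}
\int_\Gamma\sum_{\bx\in\gamma^n_{\ne}}h(\gamma,\bx)\,d\mu(\gamma)
=\int_\Gamma\int_{X^n}h(\gamma\cup\bx,\bx)\,\rho_\gamma^{(n)}(\bx)\,dm^{\otimes n}(\bx)\,d\mu(\gamma).
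\end{equation}
The subscript $\ne$ indicates tuples with distinct entries. The cited identity is the case $n=1$, and the other cases follow by iteration. Two consequences will be used. Let $\Lambda$ be relatively compact. Taking $h=1_{\Lambda^n}(\bx)1_{\{\gamma(\Lambda)\le j\}}$ shows that $\rho^{(n)}_\gamma$ is locally integrable for $\mu$-a.e.\ $\gamma$. Taking $h=1_{\Lambda^n}(\bx)1_{\{\gamma(\Lambda)=n\}}$ shows that
\begin{equation}\label{void}
\mu(\gamma(\Lambda)=0)>0,
\end{equation}
since otherwise $\mu(\gamma(\Lambda)=n)=0$ for all $n$.

Let $\mathcal D=C_0^\infty(X)$. The space $\FC$ of \emph{cylinder functions} consists of all $F=g(\langle\varphi_1,\cdot\rangle,\dots,\langle\varphi_N,\cdot\rangle)$ with $\varphi_i\in\mathcal D$ and $g\in C_b^\infty(\R^N)$. Their gradient is
\[
\nG F(\gamma,x)=\sum_{i=1}^N\partial_ig(\langle\varphi_1,\gamma\rangle,\dots,\langle\varphi_N,\gamma\rangle)\nabla\varphi_i(x),\qquad x\in\gamma .
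\]
Let $\HH$ be the Hilbert space of measurable fields $V(\gamma,x)\in T_xX$, $x\in\gamma$, with $\|V\|^2_\HH=\int\sum_{x\in\gamma}|V(\gamma,x)|^2d\mu<\infty$. Thus $\EE(F,F)=\|\nG F\|_\HH^2$, and the domain of $\EE$ is always $\FC$. Let $\GG$ be the closure of $\{(F,\nG F):F\in\FC\}$ in $L^2(\mu)\oplus\HH$, and let
\[
\NN:=\{V\in\HH:(0,V)\in\GG\}.
\]
We call $\EE$ \emph{closable} if $\NN=\{0\}$. This is the usual notion, and it includes the statement that $\EE$ is well defined on $\mu$-classes.

\begin{lemma}\label{module}
Let $V\in\NN$. There are $F_k\in\FC$ with $|F_k|\le1$, $F_k\to0$ $\mu$-a.e.\ and $\nG F_k\to V$ in $\HH$. Moreover $GV\in\NN$ for every $G\in L^\infty(\mu)$.
\end{lemma}

\begin{proof}
Take cylinder functions with $(F_k,\nG F_k)\to(0,V)$, pass to an a.e.\ convergent subsequence, and replace $F_k$ by $\sin F_k$. Dominated convergence gives the first assertion. For $G\in\FC$ we then have $GF_k\to0$ and $\nG(GF_k)=G\nG F_k+F_k\nG G\to GV$. Every $G\in L^\infty(\mu)$ is a bounded a.e.\ limit of cylinder functions, and $\NN$ is closed.
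\end{proof}

Let $U$ be an open subset of a Riemannian manifold and $0\le W\in L^1_{loc}(U)$. We call the weight $W$ \emph{closable on $U$} if the form $\int|\nabla u|^2W$, $u\in C_0^\infty(U)$, is closable on $L^2(U,W)$. By using cut-off functions in one direction and the substitution $u\mapsto\sin u$ in the other, one sees that this is equivalent to the following property:
\begin{itemize}
\item[(C)] if $u_k\in C^\infty(U)$ are uniformly bounded, $u_k\to0$ $W$-a.e., and $\nabla u_k\to V$ in $L^2_{loc}(U,W)$, then $V=0$ $W$-a.e.
\end{itemize}
Closability passes to open subsets. By (C), it holds on $U$ if it holds on each member of a family of open sets which covers $U$ up to a $W$-null set.

We say that $W$ satisfies the \emph{Hamza condition} if $1/W$ is integrable in a neighbourhood of a.e.\ point of $\{W>0\}$, where $1/0:=\infty$. Such weights are closable, see \cite[Chap.~II, Sect.~2a]{MR92} and \cite[Theorem 6.2]{SKR}.

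\section{Relation between intrinsic and finite particle forms}

The following theorem extends the lifting argument of \cite{SKR} and \cite{MR00}.

\begin{theorem}\label{lift}
Let $\mu\in\mathcal G^1_{gc}(\sigma,\Phi)$. Let $A_n\subset\Gamma\times X^n$, $n\ge1$, be measurable sets with open sections $A_n(\gamma)$. Suppose that for $\mu$-a.e.\ $\gamma$:
\begin{enumerate}
\item[(i)] $\rho^{(n)}_\gamma$ is closable on $A_n(\gamma)$ for every $n$;
\item[(ii)] every point of $\gamma$ is an entry of some $\bx\in\gamma^n_{\ne}$, $n\ge1$, with $(\gamma\setminus\bx,\bx)\in A_n$.
\end{enumerate}
Then $\EE$ is closable.
\end{theorem}

\begin{proof}
Let $V\in\NN$ and take $F_k$ as in Lemma \ref{module}. After passing to a subsequence, the function
\[
Q(\gamma):=\sum_k\sum_{x\in\gamma}|\nG F_k(\gamma,x)-V(\gamma,x)|^2
\]
is $\mu$-integrable. Apply \eqref{NZ} to $h=Q(\gamma)1_{\Lambda^n}(\bx)1_{\{\gamma(\Lambda)\le j\}}$, where $\Lambda$ runs through an exhaustion of $X$ and $j\in\mathbb N$. It follows that $\bx\mapsto Q(\gamma\cup\bx)\rho_\gamma^{(n)}(\bx)$ is locally integrable for a.e.\ $\gamma$.

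The functions $u_k(\bx):=F_k(\gamma\cup\bx)$ extend smoothly to $X^n$ and are bounded by $1$. For a.e.\ $\gamma$, their gradients therefore converge in $L^2_{loc}(X^n,\rho_\gamma^{(n)})$ to $(V(\gamma\cup\bx,x_i))_{i\le n}$. Also $u_k\to0$ $\rho_\gamma^{(n)}$-a.e., by \eqref{NZ} applied to the null set on which $F_k\not\to0$. By (i) and (C), the limit of the gradients vanishes $\rho^{(n)}_\gamma$-a.e.\ on $A_n(\gamma)$. Now \eqref{NZ} gives
\[
\int_\Gamma\sum_{\bx\in\gamma^n_{\ne}}1_{A_n}(\gamma\setminus\bx,\bx)\sum_{i=1}^n|V(\gamma,x_i)|^2\,d\mu(\gamma)=0
\]
for all $n$, and (ii) implies $V=0$.
\end{proof}

\begin{remark}\label{one}
With $A_1=\Gamma\times X$ and $A_n=\emptyset$ for $n>1$ we recover the known fact that $\EE$ is closable if a.e.\ $\rho_\gamma$ is closable. This contains \cite[Theorem 6.3]{SKR}.
\end{remark}

We say that $\Phi$ has \emph{range $R$} if $\Phi(\eta)=0$ whenever $\operatorname{diam}\eta>R$. The \emph{clusters} of $\gamma$ are then the connected components of the graph which joins points at distance at most $R$. The $n$-body Boltzmann weight is $W_n:=\rho_\emptyset^{(n)}$.

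\begin{theorem}\label{range}
Let $X$ be complete, let $\Phi$ have range $R<\infty$, and let $\mu\in\mathcal G_{gc}^1(\sigma,\Phi)$. If $\EE$ is closable, then $W_n$ is closable on $X^n_{\ne}$ for every $n$. The converse holds if $\mu$-a.s.\ all clusters are finite.
\end{theorem}

\begin{proof}
Let $A_n$ be the set of $(\gamma,\bx)\in\Gamma\times X^n_{\ne}$ such that $\operatorname{dist}(x_i,\gamma)>R$ for all $i$. On $A_n(\gamma)$ we have $\rho_\gamma^{(n)}=W_n$. In view of \eqref{void}, $W_n$ is thus locally integrable. The converse assertion follows from Theorem \ref{lift}, since a finite cluster provides the tuple required in (ii).

Now let $\EE$ be closable and fix $(a_1,\dots,a_n)\in X^n_{\ne}$. Choose nonnegative $\chi_i\in\mathcal D$ with disjoint supports, such that $\chi_i=1$ on an open neighbourhood $U_i$ of $a_i$ and $\operatorname{supp}\chi_i$ lies in the domain of a chart $\kappa_i$. Let $\Lambda$ be the closed $R$-neighbourhood of the union of these supports, and let $0\le\chi\in\mathcal D$ equal $1$ on $\Lambda$. Let $\theta$ be smooth with $\theta=1$ on $(-\infty,n]$ and $\theta=0$ on $[n+1,\infty)$. Let $\theta_1\in C_0^\infty((0,\infty))$ equal $1$ near $1$.

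For $u\in C_0^\infty(U)$, where $U=\prod U_i$, let $\tilde u$ be $u$ written in the charts and extended by zero. Define a cylinder function by
\[
F_u(\gamma):=\theta(\langle\chi,\gamma\rangle)\prod_{i=1}^n\theta_1(\langle\chi_i,\gamma\rangle)\cdot
\tilde u\Big(\frac{\langle\chi_1\kappa_1,\gamma\rangle}{\langle\chi_1,\gamma\rangle},\dots,\frac{\langle\chi_n\kappa_n,\gamma\rangle}{\langle\chi_n,\gamma\rangle}\Big).
\]
Both $F_u$ and $\nG F_u$ vanish unless $\gamma(\Lambda)\le n$ and every $\operatorname{supp}\chi_i$ contains a point of $\gamma$. Hence they vanish unless $\gamma=\gamma'\cup\bx$ with $\bx\in U$ and $\gamma'(\Lambda)=0$. In that case $F_u(\gamma)=u(\bx)\theta(n+\langle\chi,\gamma'\rangle)$. By \eqref{NZ},
\[
\|F_u\|^2_{L^2(\mu)}=c\int_Uu^2W_n,\qquad
\EE(F_u,F_u)=c\int_U|\nabla u|^2W_n+c'\int_Uu^2W_n
\]
with finite constants $c,c'$ independent of $u$, and $c>0$ by \eqref{void}. Since $u\mapsto F_u$ is linear, $W_n$ is closable on $U$. The sets $U$ cover $X^n_{\ne}$.
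\end{proof}

\section{Closability for pair potentials}

From now on $X=\R^d$ and $\sigma=zm$ with $z>0$. Let $\phi:\R^d\to\R\cup\{+\infty\}$ be Borel and even. Put $\Phi(\{x,y\})=\phi(x-y)$, and $\Phi(\eta)=0$ if $|\eta|\ne2$. We write $w:=e^{-\phi}$. By \eqref{NZ}, the correlation functions of $\mu$ are
\begin{equation}\label{corr}
k^{(n)}(\bx)=\int_\Gamma\rho_\gamma^{(n)}(\bx)\,d\mu(\gamma)=\prod_{i<j}w(x_i-x_j)\int_\Gamma\prod_{i=1}^n\rho_\gamma(x_i)\,d\mu(\gamma).
\end{equation}
Our standing assumptions are:
\begin{itemize}
\item[(I)] $\phi$ is bounded below and $\int|w-1|\,dm<\infty$;
\item[(R)] there is $\xi<\infty$ such that $k^{(n)}\le\xi^n$ a.e.\ for all $n$.
\end{itemize}
If $\phi\ge0$, every Gibbs measure satisfies the Ruelle bound (R) with $\xi=z$. If $\phi$ is superstable and lower regular and satisfies (I), then tempered Gibbs measures exist for every $z$, and all of them satisfy (R), see \cite[Section 5]{Ru}.

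We call $\phi$ \emph{essentially radial} if $\phi(v)=f(|v|)+\phi_0(v)$ with $f:[0,\infty)\to\R\cup\{+\infty\}$ Borel and $\phi_0$ bounded. For $d=1$ this is no restriction. Conditions (H) and (T) are those of the introduction.

\begin{theorem}\label{main}
Let $\phi$ satisfy {\rm(I)} and let $\mu\in\mathcal G_{gc}^1(zm,\phi)$ satisfy {\rm(R)}. Each of the following statements implies the next:
\begin{enumerate}
\item[(a)] $\phi$ satisfies {\rm(H)} and {\rm(T)};
\item[(b)] $\rho_\gamma$ satisfies the Hamza condition for $\mu$-a.e.\ $\gamma$;
\item[(c)] $\rho_\gamma$ is closable on $\R^d$ for $\mu$-a.e.\ $\gamma$;
\item[(d)] $\EE$ is closable.
\end{enumerate}
If $\phi$ is essentially radial, the four statements are equivalent. If $\phi$ is essentially radial and {\rm(T)} fails, then for every $F\in L^2(\mu)$ there are $F_k\in\FC$ with $F_k\to F$ in $L^2(\mu)$ and $\EE(F_k,F_k)\to0$.
\end{theorem}

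The last assertion says that the closable (regular) part of $\EE$ in the sense of \cite{Si} is zero.

We begin with two observations. Expanding the product and using (R) gives
\begin{equation}\label{prod}
\int_\Gamma\prod_{y\in\gamma}(1+g(y))\,d\mu(\gamma)\le\exp\Big(\xi\int g\,dm\Big),\qquad g\ge0.
\end{equation}
Next, call a measurable set $E\subset\Gamma$ \emph{invariant} if $1_E(\gamma\cup\{y\})=1_E(\gamma)$ for all $\gamma,y$. If $E$ is invariant and $\mu(E)>0$, then $\mu(\cdot\,|E)$ satisfies \eqref{NZ}, and it satisfies (R) with the constant $\xi/\mu(E)$.

\begin{lemma}\label{two}
Assume {\rm(I)}, and let $\mu$ be a probability measure satisfying \eqref{NZ} and {\rm(R)}. Then $\sup_x\int\rho_\gamma(x)^pd\mu<\infty$ for $1\le p<\infty$, and there are constants $0<c_n\le C_n<\infty$ with
\[
c_n\prod_{i<j}w(x_i-x_j)\le k^{(n)}(\bx)\le C_n\prod_{i<j}w(x_i-x_j).
\]
\end{lemma}

\begin{proof}
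As $w$ is bounded, $(w^p-1)^+$ is integrable. So \eqref{prod} gives the moment bound, and the upper estimate follows from \eqref{corr} and H\"older's inequality.

By (I), the set $\{\phi>1\}$ has finite measure and $|\phi|$ is integrable on its complement. Fix $\bx$ and put
\[
\Delta:=\bigcup_{i=1}^n\{y:\phi(x_i-y)>1\},\qquad
Y(\gamma):=\sum_{i=1}^n\sum_{y\in\gamma\setminus\Delta}|\phi(x_i-y)| .
\]
The measure $m(\Delta)$ and the expectations of $\gamma(\Delta)$ and $Y$ are bounded uniformly in $\bx$. Hence there is an integer $K$, independent of $\bx$, with $\mu(\gamma(\Delta)\le K,\,Y\le K)\ge1/2$. Let $\Omega:=\{\gamma(\Delta)=0,\,Y\le K\}$. By \eqref{NZ}, the Cauchy--Schwarz inequality and the moment bound,
\[
\frac12\le\mu(\Omega)+\sum_{j=1}^K\frac1{j!}\int_{\Delta^j}\int_\Omega\rho_\gamma^{(j)}(\mathbf y)\,d\mu(\gamma)\,d\mathbf y\le C\mu(\Omega)^{1/2},
\]
with $C$ independent of $\bx$. On $\Omega$ we have $\prod_i\rho_\gamma(x_i)\ge z^ne^{-K}$. The lower estimate now follows from \eqref{corr}.
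\end{proof}

We shall construct elements of $\NN$ from sums over pairs. Let $\|\cdot\|_p$ denote the norm of $L^p(\R^d,w\,dm)$, and fix $\chi\in\mathcal D$. For a function $q$ and a vector field $b$ on $\R^d$, both bounded and compactly supported, define
\begin{align*}
F_q(\gamma)&:=\sum_{(x,y)\in\gamma^2_{\ne}}\chi(x)q(x-y),&
D_0q(\gamma,x)&:=\nabla\chi(x)\sum_{y\in\gamma\setminus\{x\}}q(x-y),\\
D_1b(\gamma,x)&:=\chi(x)\sum_{y\in\gamma\setminus\{x\}}b(x-y),&
D_2b(\gamma,x)&:=\sum_{y\in\gamma\setminus\{x\}}\chi(y)b(y-x).
\end{align*}

\begin{lemma}\label{pairs}
There is a constant $C$, independent of $q$, $b$ and their supports, such that
\begin{gather*}
\|F_q\|_{L^2(\mu)}+\|D_0q\|_\HH\le C(\|q\|_1+\|q\|_2),\\
\|D_1b\|_\HH\le C(\|b\|_1+\|b\|_2),\qquad\|D_2b\|_\HH\le C\|b\|_2 .
\end{gather*}
If $q$ is Lipschitz, then $(F_q,\,D_0q+D_1\nabla q-D_2\nabla q)\in\GG$.
\end{lemma}

\begin{proof}
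Let $\Lambda=\operatorname{supp}\chi$. By the Cauchy--Schwarz inequality, the squared norms of $F_q$ and $D_0q$ are at most a constant times
\[
\int_\Gamma\gamma(\Lambda)\sum_{x\in\gamma\cap\Lambda}\ \sum_{y,y'\in\gamma\setminus\{x\}}|q(x-y)|\,|q(x-y')|\,d\mu(\gamma).
\]
Bound $\gamma(\Lambda)$ by $3$ plus the number of points in $\Lambda$ other than $x,y,y'$, and apply the upper estimate of Lemma \ref{two} with $n\le4$. The terms with $y=y'$ contribute at most $C\|q\|_2^2$, and the others at most $C\|q\|_1^2$. The same argument applies to $D_1b$. For $D_2b$ only diagonal terms occur, because
\[
\sum_{x\in\gamma}|D_2b(\gamma,x)|^2\le C\gamma(\Lambda)\sum_{y\in\gamma\cap\Lambda}\ \sum_{x\in\gamma\setminus\{y\}}|b(y-x)|^2.
\]

The number of points in a compact set has all moments. By truncation, every polynomial in the variables $\langle\varphi,\gamma\rangle$, $\varphi\in\mathcal D$, therefore belongs to $\GG$ together with its gradient. This applies to $\sum_{\gamma^2_{\ne}}\varphi(x)\psi(y)=\langle\varphi,\gamma\rangle\langle\psi,\gamma\rangle-\langle\varphi\psi,\gamma\rangle$. For smooth $q$, the kernel $\chi(x)q(x-y)$ is a $C^1$-limit of finite sums of products $\varphi(x)\psi(y)$ supported in a fixed compact set. This proves the last assertion for smooth $q$. For Lipschitz $q$ it follows by mollification and the estimates above.
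\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (b)$\Rightarrow$(c) was recalled in Section 2, and (c)$\Rightarrow$(d) is Remark \ref{one}. The rest follows from three claims.

\medskip\noindent\textbf{Claim 1}: (a) implies (b).

Let $G$ be the open set of points near which $e^\phi$ is integrable. Let $K_n\subset G$ be increasing compact sets whose interiors cover $G$. With $R$ from (T), the functions
\[
g_n:=(e^\phi-1)^+\,1_{K_n\cup\{|v|>R\}}
\]
are integrable, and so is $\phi^-$. By \eqref{prod} and (R), $\mu$-a.e.\ $\gamma$ has the following two properties: every function $\Pi_n(x):=\prod_{y\in\gamma}(1+g_n(x-y))$ is locally integrable, and $\sum_{y\in\gamma}\phi^-(x-y)<\infty$ for a.e.\ $x$. Fix such a $\gamma$.

By (H), a.e.\ $x$ with $\rho_\gamma(x)>0$ satisfies $x-y\in G$ for all $y\in\gamma$. Only finitely many $y\in\gamma$ have $|x-y|\le R+1$. So there are $n$ and a ball $U$ about $x$, of radius less than $1$, with $U-y\subset K_n$ for all these $y$. Then $\phi^+(x'-y)=\log(1+g_n(x'-y))$ for all $x'\in U$ and all $y\in\gamma$. For a.e.\ $x'\in U$ the series $\sum_y\phi(x'-y)$ thus converges absolutely, and $z/\rho_\gamma(x')\le\Pi_n(x')$. Hence $1/\rho_\gamma$ is integrable on $U$.

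\medskip\noindent\textbf{Claim 2}: If $\phi$ is essentially radial and (H) fails, then $\NN\ne\{0\}$.

We insert the test functions of the one-dimensional theory (cf.\ \cite{H}, \cite{AR}) into $F_q$. Since (H) fails, there is a bounded Borel set $S_0\subset(0,\infty)$ of positive measure, such that $f$ is finite on $S_0$ and $e^f$ is not integrable near any point of $S_0$. Divide $[0,\infty)$ into intervals $I$ of length $h\le1$. If $|I\cap S_0|>0$, then $\int_Ie^f=\infty$. For such $I$ the function
\[
\lambda_I:=|I\cap S_0|\,\frac{\min(e^f,N)\,1_I}{\int_I\min(e^f,N)}
\]
satisfies $\int\lambda_I^2e^{-f}\le h^2/\int_I\min(e^f,N)$, which tends to $0$ as $N\to\infty$. Choose $N$ so that the finite sum $\lambda:=\sum\lambda_I$ satisfies $\int\lambda^2e^{-f}\le h$, and put
\[
q_h(v):=\int_0^{|v|}(1_{S_0}-\lambda)\,dr,\qquad b(v):=1_{S_0}(|v|)\frac v{|v|}.
\]
The integrand has integral zero over every $I$. Hence the Lipschitz functions $q_h$ are supported in a fixed ball, $|q_h|\le h$, and $\nabla q_h\to b$ in $\|\cdot\|_2$ and in $\|\cdot\|_1$ as $h\to0$. By Lemma \ref{pairs}, $V:=D_1b-D_2b\in\NN$. Furthermore,
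\[
\sum_{x\in\gamma}\langle V(\gamma,x),x\rangle=\sum_{(x,y)\in\gamma^2_{\ne}}\chi(x)1_{S_0}(|x-y|)\,|x-y| .
\]
For $\chi\ge0$, $\chi\ne0$, the right hand side has positive expectation, because $k^{(2)}(x,y)\ge c_2w(x-y)>0$ when $|x-y|\in S_0$. So $V\ne0$.

\medskip\noindent\textbf{Claim 3}: If $\phi$ is essentially radial and (T) fails, then $\NN=\HH$.

\emph{Step 1: test functions at long distances.} Let $B:=\{r:f(r)>1+\sup|\phi_0|\}$. The set $\{v:|v|\in B\}$ is contained in $\{\phi>1\}$ and so has finite measure. On its complement $\phi$ is bounded, and $e^\phi-1$ is integrable by (I). Therefore
\begin{equation}\label{div}
\int_{B\cap[k,\infty)}e^{f(r)}r^{d-1}dr=\infty\qquad\text{for every }k\in\mathbb N.
\end{equation}
Fix $k$ and divide $[k,\infty)$ into intervals $I$ of length $1/k$. On each $I$ choose a bounded function $\lambda$ with
\[
0\le\lambda\le e^f1_B,\qquad\int_I\lambda=\frac12\min\Big(\frac1k,\int_{I\cap B}e^f\Big).
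\]
Let $\bar\lambda$ be the function which on each $I$ equals the mean of $\lambda$ over $I$. Then $\bar\lambda\le1$. The function $r^{d-1}$ varies by a factor of at most $2^{d-1}$ on each $I$. Moreover $\int\bar\lambda\,r^{d-1}dr=\infty$: this is clear if the minimum equals $1/k$ for infinitely many $I$, and otherwise it follows from \eqref{div}. We may thus redefine $\lambda$ and $\bar\lambda$ as zero outside finitely many $I$, in such a way that
\[
Z:=\int_{\R^d}\bar\lambda(|v|)\,dv\ge k .
\]
The radial function $a_k(v):=\bar\lambda(|v|)/Z$ satisfies
\begin{equation}\label{ak}
0\le a_k\le1/k,\qquad\int a_k\,dm=1,\qquad a_k(v)=0\ \text{ for }|v|<k .
\end{equation}
The function $r_k(v):=\lambda(|v|)/Z$ has $\int r_k\,dm\le2^{d-1}$ and $r_kw\le CZ^{-1}1_B(|\cdot|)$. Hence
\begin{equation}\label{rk}
\|r_k\|_1+\|r_k\|_2^2\le C/k .
\end{equation}

Let $e_1,\dots,e_d$ be the standard basis. Choose $\delta\in(0,1)$ so small that nonzero vectors taken one from each of the closed convex cones $\mathcal C_i:=\{v:\langle v,e_i\rangle\ge(1-\delta)|v|\}$ always form a basis. Fix $i$. Let $\theta$ be a smooth function on the unit sphere which vanishes outside $\mathcal C_i$, with $0\le\theta\le1$ and $\theta(e_i)=1$. Writing $\hat v=v/|v|$, put
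\[
q_k(v):=\frac{\theta(\hat v)}Z\int_0^{|v|}(\bar\lambda-\lambda)\,dr,\qquad b_k(v):=\theta(\hat v)a_k(v)\hat v .
\]
The integral vanishes when $|v|$ is an endpoint of some $I$, and its modulus is at most $\bar\lambda(|v|)/k$. So $q_k$ is Lipschitz with compact support, and
\[
|q_k|\le a_k/k,\qquad|\nabla q_k-b_k|\le r_k+Ca_k/k .
\]
By \eqref{ak} and \eqref{rk}, both $q_k$ and $\nabla q_k-b_k$ tend to zero in $\|\cdot\|_1+\|\cdot\|_2$, and $\|b_k\|_2\to0$. Now $D_1b_k=\chi U_k$, where
\[
U_k(\gamma,x):=\sum_{y\in\gamma}b_k(x-y)\in\mathcal C_i,\qquad(\gamma,x)\in\Gamma\times\R^d .
\]
Lemma \ref{pairs} therefore shows that
\begin{equation}\label{dist}
\operatorname{dist}\big((0,\chi U_k),\GG\big)\longrightarrow0\qquad\text{for every }\chi\in\mathcal D .
\end{equation}

\emph{Step 2: passage to the limit.} Let $\nu:=\mu\otimes e^{-|x|}dx$. By \eqref{ak}, $\int a_k^j\,dm\le1$ for all $j\ge1$. Expanding the fourth power and using (R), we see that $(U_k)$ is bounded in $L^4(\nu)$. By weak compactness and Mazur's lemma, there are finite convex combinations $\tilde U_k$ of $\{U_j:j\ge k\}$ which converge in $L^4(\nu)$ and $\nu$-a.e. Define $U(\gamma,x)\in\mathcal C_i$ as their limit where it exists, and as $0$ elsewhere. Since $\tilde U_k(\gamma,x)$ involves only points at distance at least $k$ from $x$,
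\begin{equation}\label{inv}
U(\gamma\cup\{y\},x)=U(\gamma,x)\qquad\text{for all }\gamma,x,y .
\end{equation}
By \eqref{NZ}, the Cauchy--Schwarz inequality and Lemma \ref{two},
\[
\|\chi\tilde U_k-\chi U\|_\HH^2=\iint\chi(x)^2|\tilde U_k-U|^2(\gamma,x)\,\rho_\gamma(x)\,dx\,d\mu(\gamma)\le C\|\tilde U_k-U\|^2_{L^4(\nu)} .
\]
Since $\GG$ is a closed subspace, \eqref{dist} gives $\chi U\in\NN$ for every $\chi\in\mathcal D$.

\emph{Step 3: $U\ne0$ almost everywhere.} Let $E:=\{U=0\}$. By \eqref{inv}, each section $E_x\subset\Gamma$ is invariant. If $\mu(E_x)>0$, then Lemma \ref{two} applies to $\mu(\cdot\,|E_x)$ and bounds its first correlation function below by a constant $c(x)>0$. Hence
\[
\int_{E_x}\langle U_k(\gamma,x),e_i\rangle\,d\mu(\gamma)\ge\mu(E_x)\,c(x)\int\langle b_k,e_i\rangle\,dm .
\]
The last integral is positive and independent of $k$, since $a_k$ is a radial probability density. Consequently the nonnegative measurable function
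\[
j(x):=\inf_k\int_{E_x}\langle\tilde U_k(\gamma,x),e_i\rangle\,d\mu(\gamma)
\]
is positive whenever $\mu(E_x)>0$. But $\int j(x)e^{-|x|}dx\le\lim_k\int_E\langle\tilde U_k,e_i\rangle\,d\nu=0$. Therefore $\nu(E)=0$.

\emph{Step 4: conclusion.} Let $U^1,\dots,U^d$ be the fields obtained for $i=1,\dots,d$. They form a basis of $\R^d$ at $\nu$-a.e.\ $(\gamma,x)$. By \eqref{NZ} and \eqref{inv}, the same is true for $\mu$-a.e.\ $\gamma$ and all $x\in\gamma$. Let $V\in\HH$ be orthogonal to $\NN$. By Lemma \ref{module}, for each $i$ and each $\chi\in\mathcal D$,
\[
\sum_{x\in\gamma}\chi(x)\langle V(\gamma,x),U^i(\gamma,x)\rangle=0\qquad\text{for }\mu\text{-a.e. }\gamma .
\]
Take one $\chi$ for each open ball with rational centre and radius, positive exactly on that ball. These countably many functions isolate every point of every configuration. So $V=0$, which proves Claim 3.

\medskip
Claims 2 and 3 give (d)$\Rightarrow$(a). Finally, if $\NN=\HH$, then $(F,0)=(F,\nG F)-(0,\nG F)\in\GG$ for all $F\in\FC$. By density, $(F,0)\in\GG$ for all $F\in L^2(\mu)$.
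\end{proof}

\begin{corollary}
Let $\phi$ be essentially radial and satisfy {\rm(I)}. For $\beta>0$ and $\mu\in\mathcal G^1_{gc}(zm,\beta\phi)$ satisfying {\rm(R)}, the closability of $\EE$ depends neither on $z$ nor on the choice of $\mu$. There is $\beta_c\in[0,\infty]$ such that it holds for $\beta<\beta_c$ and fails for $\beta>\beta_c$.
\end{corollary}

\begin{proof}
For $\phi$ bounded below, (I) means that $\min(|\phi|,1)$ is integrable, so (I) holds for every $\beta\phi$. The function $|e^{\beta\phi}-1|$ is nondecreasing in $\beta$, so (H) and (T) persist when $\beta$ is lowered.
\end{proof}

\begin{example}\label{smooth}
Let $\theta\in C_0^\infty((-1,1))$ satisfy $0\le\theta\le1$ and $\theta=1$ near $0$. Put
\[
\phi(v):=\theta(|v|)+\sum_{k\ge2}k\,\theta\big(e^k(|v|-k)\big).
\]
This potential is smooth, nonnegative and superstable, and it lies in $L^p$ for all $p<\infty$. All weights $W_n$ are smooth and positive. Condition (T) for $\beta\phi$ is equivalent to $\sum_kk^{d-1}e^{(\beta-1)k}<\infty$. So for every activity and every Gibbs measure, $\EE$ is closable if $\beta<1$, and its closable part is zero if $\beta\ge1$. In particular, for potentials of infinite range the local boundedness condition of \cite[Example 6.5]{SKR} needs a hypothesis at infinity which goes beyond superstability, lower regularity and (I).
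\end{example}

\begin{example}
Let $(r_j)$ enumerate the rationals in $(0,1)$. Put $e^{\phi(v)}:=1+\sum_j2^{-j}\big||v|-r_j\big|^{-1/2}$ for $|v|<1$, and $\phi(v):=0$ otherwise. Then $\phi$ is essentially unbounded on every nonempty open subset of the unit ball. For $\beta<2$ the function $e^{\beta\phi}$ is locally integrable, by Minkowski's inequality. For $\beta\ge2$ it is not integrable near any point of that ball. So the form for $\beta\phi$ is closable exactly when $\beta<2$.
\end{example}

\section{Anisotropic pair potentials}

Nonnegative pair potentials of finite range have Gibbs measures at every activity (see e.g.\ \cite{D}), and (I), (R) and (T) hold automatically. Even in this class, neither the one-particle forms nor the two-body form decide closability.

\begin{theorem}\label{aniso}
For every $d\ge2$ there are nonnegative pair potentials $\phi_1,\phi_2$ of finite range on $\R^d$ such that for every $z>0$:
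\begin{enumerate}
\item[(i)] for every $\mu\in\mathcal G^1_{gc}(zm,\phi_1)$ the form $\EE$ is closable, but for $\mu$-a.e.\ $\gamma$ the weight $\rho_\gamma$ is not closable;
\item[(ii)] the two-body weight $e^{-\phi_2(x_1-x_2)}$ is closable, but $\EE$ is not closable for any $\mu\in\mathcal G^1_{gc}(zm,\phi_2)$.
\end{enumerate}
\end{theorem}

Both potentials are built from one family of periodic obstacles, superposed at rapidly decreasing scales. Correcting vector fields by means of antisymmetric potentials is a standard device in homogenization \cite{JKO}. The use of vector fields with controlled divergence to prove closability is also well known, see e.g.\ \cite[Section 4]{ABM}.

Let $\T=\R/\Z$ and $|s|_\T=\operatorname{dist}(s,\Z)$. In this section $\|\cdot\|$ is the $L^2$-norm on a torus. We shall use the averaging property
\begin{equation}\label{avg}
\int_{\T^N}g(x)h(\nu x)\,dx\longrightarrow\int_{\T^N}g\int_{\T^N}h\qquad(g\in L^1,\ h\in L^\infty,\ \mathbb N\ni\nu\to\infty).
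\end{equation}
Given $\varepsilon\in(0,1/4)$, integers $M\ge16/\varepsilon$ and $L\ge M^6$, and $\eta\in(0,1)$, put
\[
S:=\bigcup_{l=0}^5\{s\in\R:|M^ls|_\T<\varepsilon\},\qquad O:=S\times\{t\in\R:|Lt|_\T>1/8\}.
\]
Let $p:=\eta$ on $O$ and $p:=1$ on $\R^2\setminus O$. The function $p$ is even and $\Z^2$-periodic. The first lemma says that particles which move together can avoid $O$ at small cost.

\begin{lemma}\label{flow}
Let $n\ge2$ and $\kappa>0$. For all sufficiently small $\varepsilon$, every $M$, and all sufficiently large $L$, the following holds. For each coordinate vector $e$ of $\R^{2n}$ there is a bounded divergence-free field $J^e$ on $(\T^2)^n$ with mean $e$ and $\|J^e-e\|\le\kappa$, which vanishes whenever $x_i-x_j\in O$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Write $x_i=(s_i,t_i)$. The set $\mathcal A\subset\T^n$ of all $s$ with $s_i-s_j\in S$ for some $i\ne j$ has measure $|\mathcal A|\le6n^2\varepsilon$, and its boundary is null. For a field of mean $e$ we have $\|J^e-e\|^2=\|J^e\|^2-1$. If $e$ is a $t$-direction, it thus suffices to take $J^e:=(1-|\mathcal A|)^{-1}1_{\mathcal A^c}(s)\,e$.

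Let $e$ be an $s$-direction. Choose $a\in C^\infty(\T^n)$, independently of $L$, with $1/8\le a\le1$, $a=1/8$ on $\mathcal A$, and $|\{a<1\}|\le7n^2\varepsilon$. Write $Lt=N+\tau$ with $N\in\Z^n$ and $\tau\in[-\frac12,\frac12)^n$. In the coordinates $(s,t)$ define
\[
J^e(s,t):=a(s)^{-n}\,1_{\{\max_j|\tau_j|<a(s)/2\}}\Big(e,\ \frac{\partial_ea(s)}{a(s)L}\,\tau\Big).
\]
For smooth periodic $u$, the substitution $\tau\mapsto a(s)\tau$ gives
\[
\int\langle J^e,\nabla u\rangle=\iint\partial_e\Big[u\Big(s,\frac{N+a(s)\tau}L\Big)\Big]\,ds\,dt=0 .
\]
So $J^e$ is divergence-free. Its mean is $e$, because its $t$-component is odd in $\tau$. If $s\in\mathcal A$ and $J^e\ne0$, then all $|\tau_j|<1/16$, so no difference $x_i-x_j$ lies in $O$. For $s\notin\mathcal A$ no difference lies in $O$ either. Finally $\|J^e\|^2\le1+7n^28^n\varepsilon+C(n,a)L^{-2}$.
\end{proof}

The second lemma describes two situations in which $O$ cannot be avoided. Split the six pairs $ij$, $1\le i<j\le4$, into $E_1=\{12,23,34\}$ and $E_2=\{13,14,24\}$. Each of these sets is a path through all four vertices. For $v\in\R^2$ let
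\[
T_{ij}v:=(8v_1,\,8v_1+v_2)\ \text{ if }ij\in E_1,\qquad T_{ij}v:=(8v_2,\,8v_2+v_1)\ \text{ if }ij\in E_2 .
\]
For $\bx\in(\R^2)^4$ let $\ell(\bx)$ be the first coordinate of $x_1-x_4$.

\begin{lemma}\label{barrier}
There is a constant $C=C(\varepsilon,M,L)$ with the following properties.
\begin{enumerate}
\item[(a)] If $y\in\R^2$ and $|Ly_2|_\T>1/4$, there is a smooth $\psi:\T\to[-1,1]$ with
\[
\int_{\T^2}|\psi'(v_1)-1|^2\,p(v)\,p(v-y)\,dv\le C\eta .
\]
\item[(b)] There is a smooth function $\Psi$ on $(\T^2)^4$ with
\[
\int_{(\T^2)^4}|\nabla\Psi-\nabla\ell|^2\prod_{i<j}p\big(T_{ij}(x_i-x_j)\big)\,d\bx\le C\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The interval $(-\varepsilon,\varepsilon)\subset S$ contains an interval $I\subset S+y_1$ of length $2\varepsilon/M$. No $t$ satisfies both $|Lt|_\T\le1/8$ and $|L(t-y_2)|_\T\le1/8$. Hence $p(v)p(v-y)\le\eta$ for $v_1\in I$. Take $\psi(0)=0$, and let $1-\psi'$ be the periodization of a smooth probability density on $I$ whose shape does not depend on $y$.

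(b) Define linear forms by $(s_{ij}(\bx),t_{ij}(\bx)):=T_{ij}(x_i-x_j)$, and let $|\bx|_*:=\max_{ij}|x_i-x_j|_\infty$. For every choice of $\lambda_{ij}\in\{s_{ij},t_{ij}\}$ we have
\begin{equation}\label{rigid}
|\bx|_*\le\alpha:=\max_{ij}|\lambda_{ij}(\bx)| .
\end{equation}
Indeed, for $ij\in E_r$ the $r$-th coordinate of $x_i-x_j$ has modulus at most $(\alpha+|\bx|_*)/8$. Summing along the two paths gives $|\bx|_*\le3(\alpha+|\bx|_*)/8$, which implies \eqref{rigid}.

Let $\mathcal Z:=\{\bx:T_{ij}(x_i-x_j)\notin O\text{ for all }ij\}$. We claim that the increment $\mathbf h$ of any continuous path in $\mathcal Z$ satisfies $|\mathbf h|_*<2$. Suppose not. For $l=0,\dots,6$ we construct a subpath and a list of $l$ pairs, such that the increment satisfies $|\mathbf h|_*\ge2M^{-l}$ and $s_{ij}$ stays in $S$ for every listed pair. The case $l=0$ is our assumption.

Given the subpath for some $l\le6$, each listed pair has $|Lt_{ij}|_\T\le1/8$ throughout. By continuity, $|t_{ij}(\mathbf h)|\le1/(4L)<2M^{-l}$. Apply \eqref{rigid} with $t_{ij}$ for the listed pairs and $s_{ij}$ for the others. It yields an unlisted pair with $|s_{ij}(\mathbf h)|\ge2M^{-l}$. For $l=6$ this is a contradiction. For $l\le5$ there is a further subpath on which $s_{ij}$ crosses, without leaving it, a closed interval of length $\varepsilon M^{-l}$ centred at a multiple of $M^{-l}$. This interval lies in $S$, and the new increment satisfies $|\mathbf h|_*\ge\varepsilon M^{-l}/8\ge2M^{-l-1}$. We add $ij$ to the list. This proves the claim.

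The set $\mathcal Z\cap\{x_4=0\}\subset\R^6$ is $\Z^6$-periodic and is a locally finite union of closed polytopes. By the claim its components $K$ are compact. There are finitely many of them modulo $\Z^6$, so their mutual distances are bounded below. Choose smooth cut-off functions $\zeta_K$, equal to $1$ near $K$, with disjoint supports and compatible with integer translations. Then $\sum_K\zeta_K\cdot(\ell-\min_K\ell)$ is smooth and periodic. Let $\Psi(\bx)$ be its value at $(x_i-x_4)_{i\le3}$. This function does not depend on $\eta$, and $\nabla\Psi=\nabla\ell$ on $\mathcal Z$. Outside $\mathcal Z$ the product in (b) is at most $\eta$.
\end{proof}

For $k\ge2$ choose $\varepsilon_k<2^{-k}$, $M_k$ and $L_k$ so that Lemma \ref{flow} holds for $2\le n\le k$ with $\kappa=2^{-k}/(4k)$. Then choose $\eta_k$ so that $C\eta_k\le1/k$ in Lemma \ref{barrier}. Denote the resulting functions by $p_k$ and $\Psi_k$. For integers $\nu_k\ge k(1+\sup|\Psi_k|)$ put
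\[
w_0(v):=\prod_{k\ge2}p_k(\nu_kv),\qquad W_n^0(\bx):=\prod_{i<j}w_0(x_i-x_j).
\]
Then $w_0$ is even, and $0<w_0\le1$ a.e.\ by the Borel--Cantelli lemma. For $d>2$ we regard functions on $\R^2$ as functions of the first two coordinates, and let $T_{ij}$ leave the other coordinates unchanged.

\begin{lemma}\label{scales}
The integers $\nu_k$ can be chosen so that for every $n\ge2$ and every open $U\subset(\R^d)^n$, each measurable weight $W$ with $W_n^0\le W\le1$ on $U$ is closable on $U$.
\end{lemma}

\begin{proof}
We first work on $(\T^2)^n$. Put $P_k(\bx):=\prod_{i<j}p_k(x_i-x_j)$ and $Q_k(\bx):=\prod_{2\le r\le k}P_r(\nu_r\bx)$. Each of these functions is bounded below by a positive constant, and $Q_k\downarrow W_n^0$.

For $k\ge n$ the fields of Lemma \ref{flow} vanish outside $\{P_k=1\}$. By mollifying them we obtain the columns of a smooth matrix field $A_k$. These columns are divergence-free, the mean of $A_k$ is the identity, and
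\begin{equation}\label{Ak}
\|A_kh-h\|\le2^{-k}|h|,\qquad\|P_k^{-1/2}A_kh\|\le(1+2^{-k})|h|\qquad(h\in\R^{2n}).
\end{equation}
For a coordinate vector $e_a$, the field $B=A_ke_a-e_a$ is divergence-free and has mean zero. It is therefore the row divergence of the smooth antisymmetric matrix $\Theta^a$ with entries $\Theta^a_{bc}=\partial_c\Delta^{-1}B_b-\partial_b\Delta^{-1}B_c$.

Given a smooth divergence-free field $J\ne0$, put
\[
J':=J+\operatorname{div}\Big(\nu_k^{-1}\sum_aJ_a\,\Theta^a(\nu_k\,\cdot)\Big).
\]
This field is smooth and divergence-free, has the same mean as $J$, and equals $A_k(\nu_k\,\cdot)J$ up to a uniform error of order $1/\nu_k$. By \eqref{avg} and \eqref{Ak}, for all large $\nu_k$,
\begin{equation}\label{step}
\|J'-J\|\le2^{1-k}\|J\|,\qquad\|Q_k^{-1/2}J'\|\le(1+2^{1-k})\|Q_{k-1}^{-1/2}J\| .
\end{equation}

For every $n$, every $k_0\ge n$ and every coordinate vector $e$, start with the constant field $e$ and apply this operation for $k=k_0,k_0+1,\dots$ in turn. Only finitely many sequences have been started at stage $k$. So $\nu_k$ can be chosen inductively to make \eqref{step} hold for all of them. Each sequence converges in $L^2$ to a divergence-free field $J^{e,k_0}$ with $\|J^{e,k_0}-e\|\le C2^{-k_0}$. By Fatou's lemma, $\int|J^{e,k_0}|^2/W_n^0<\infty$. Since $J^{e,k_0}\to e$ a.e.\ as $k_0\to\infty$, these countably many fields span $\R^{2n}$ almost everywhere.

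Regard them as periodic fields on $(\R^d)^n$. For $d>2$ add the fields $W_n^0e$, where $e$ runs through the remaining coordinate vectors. We obtain countably many divergence-free fields $J$ which span $\R^{dn}$ a.e.\ and satisfy $|J|^2/W\in L^1_{loc}(U)$. If $u_k$ and $V$ are as in (C), then for all $\zeta\in C_0^\infty(U)$,
\[
\int\zeta\langle J,V\rangle=\lim_k\int\zeta\langle J,\nabla u_k\rangle=-\lim_k\int u_k\langle J,\nabla\zeta\rangle=0 .
\]
Hence $V=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aniso}]
(i) Let $e^{-\phi_1(v)}$ equal $w_0(v)$ for $|v|<1$, equal $0$ for $1\le|v|\le3$, and equal $1$ for $|v|>3$. By \eqref{corr}, almost surely no two points have distance in $[1,3]$. By the triangle inequality, any two points of a cluster (with $R=3$) then have distance less than $1$. So all clusters are finite. On the open set where no distance lies in $[1,3]$ we have $W_n^0\le z^{-n}W_n\le1$, and $W_n$ vanishes elsewhere. Lemma \ref{scales} and Theorem \ref{range} show that $\EE$ is closable.

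Almost every $\gamma$ contains a pair of points at distance less than $1$. To see this, let $E$ be the invariant set of configurations with only finitely many such pairs, and suppose that $\mu(E)>0$. Let $N_j$ count the ordered pairs of this kind whose first point lies in $je_1+[0,1]^d$. Under $\mu(\cdot\,|E)$ the variables $N_j$ tend to zero a.s.\ and are bounded in $L^2$. But their expectations are bounded below by Lemma \ref{two}, a contradiction.

By \eqref{avg}, a.e.\ $t\in\R$ satisfies $|L_k\nu_kt|_\T>1/4$ for infinitely many $k$. By (R), almost surely this holds for the second coordinate of every difference of two distinct points of $\gamma$. Take distinct $y,y'\in\gamma$ with $|y-y'|<1$. Each point of a small ball $U$ about $y$ is at distance less than $1$ from all points of the cluster of $y$, and at distance more than $3$ from all other points of $\gamma$. Thus
\[
0<\rho_\gamma(x)\le z\,p_k(\nu_k(x-y))\,p_k(\nu_k(x-y'))\qquad\text{for a.e. }x\in U .
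\]
For infinitely many $k$, Lemma \ref{barrier}(a) applies to the shift $\nu_k(y'-y)$ and provides a function $\psi_k$. The functions $u_k(x):=\nu_k^{-1}\psi_k(\nu_k(x-y)_1)$ tend to zero uniformly, and $\int_U|\nabla u_k-e_1|^2\rho_\gamma\,dm\le C/k$ by periodicity. So $\rho_\gamma$ violates (C).

(ii) Choose $a_1,\dots,a_4\in\R^d$ whose twelve differences are distinct. Choose disjoint open balls $\pm B_{ij}$ about the points $\pm(a_i-a_j)$, $i<j$. Let $e^{-\phi_2}$ equal $w_0\circ T_{ij}$ on $\pm B_{ij}$ and equal $1$ elsewhere.

On $\{x_1-x_2\in\pm B_{ij}\}$, the linear change of variables $(x_1,x_2)\mapsto(T_{ij}x_1,T_{ij}x_2)$ turns the two-body weight into $W_2^0$. Where $x_1-x_2$ lies outside the closed balls, the weight is constant. So it is closable by Lemma \ref{scales}.

On a small neighbourhood $U$ of $(a_1,\dots,a_4)$ we have, a.e.\ and for every $k$,
\[
0<W_4(\bx)\le z^4\prod_{i<j}p_k\big(\nu_kT_{ij}(x_i-x_j)\big).
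\]
The functions $u_k(\bx):=\nu_k^{-1}\Psi_k(\nu_k\bx)$ tend to zero uniformly, and $\int_U|\nabla u_k-\nabla\ell|^2W_4\le C/k$ by Lemma \ref{barrier}(b). Hence $W_4$ is not closable. By Theorem \ref{range}, neither is $\EE$.
\end{proof}

\begin{remark}
By Theorem \ref{aniso}(i), the potential $\phi_1$ satisfies statement (d) of Theorem \ref{main} but none of (a), (b), (c). So for $d\ge2$ the symmetry assumption cannot be omitted from any of the implications which start from (d).
\end{remark}

\end{document}
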